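# Autostackability from fellow traveling: geometric actions and automatic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeClerk proved that a group with a Cayley graph satisfying the falsification by fellow traveler property (FFTP) is geodesically autostackable. We replace the Cayley graph by an arbitrary FFTP graph on which the group acts geometrically. Every such group is autostackable. If it is acylindrically hyperbolic, it has an FFTP generating set and is geodesically autostackable. We also show that every automatic group is autostackable, and has a prefix-closed automatic structure with unique representatives.

## 1. Introduction

### Previous results

A graph has *FFTP* if, for some constant $k$, every non-geodesic path is $k$-fellow traveled by a shorter path with the same endpoints. For Cayley graphs, FFTP gives regular geodesics and rational growth [NS], as well as almost convexity and type $F_3$ (see [El]). It also gives regular shortlex normal forms [AL]. The strongest general results I know that derive autostackability from fellow traveling are the following.

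* **DeClerk [D, Theorem D].** If $\mathrm{Cay}(G,A)$ has FFTP, then over $A$:

  **(†)** *$G$ is geodesically autostackable and has a length non-increasing, end-normal, synchronously regular convergent prefix-rewriting system.*

* **Brittenham, Hermiller and Holt [BHH].** A group with an asynchronously automatic structure on a *prefix-closed* set of unique normal forms is autostackable. They record as an open problem, going back to [E+], whether every automatic group has an automatic structure on such a set.

DeClerk's theorem needs a Cayley graph, and FFTP is not a quasi-isometry invariant. FFTP generating sets are known for several families, including Dyer groups [Ho] and groups hyperbolic relative to FFTP subgroups [AC]. But for CAT(0) cube complexes, Noskov [No] assumes a simply transitive action on vertices. Similarly, Chalopin, Chepoi and Giocanti [CCG] prove FFTP for weakly modular graphs and graphs with convex balls, and deduce it for groups whose *Cayley graph* is of this kind.

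### New results

Graphs are simplicial, connected and locally finite. An action is *geometric* if it has finite vertex stabilizers and finitely many vertex orbits.

**Theorem A.** *Let $G$ act geometrically on a graph with FFTP.*

1. *$G$ is autostackable.*
2. *If the action is vertex-transitive, or if $G$ is acylindrically hyperbolic, then $G$ has a finite generating set with FFTP, and (†) holds over it.*

The vertex-transitive case reduces easily to DeClerk's theorem. The new content concerns actions with several orbits.

The 1-skeleta of CAT(0) cube complexes and of systolic complexes are weakly modular, as are Helly graphs [CCHO]. Theorem A and [CCG] therefore give:

**Corollary.** *Let $G$ be a finite-index subgroup of a group with an FFTP generating set, or a group acting geometrically on a weakly modular graph. For example, $G$ may be cocompactly cubulated, systolic or Helly. Then $G$ is autostackable. If $G$ is acylindrically hyperbolic, then over some finite generating set it is geodesically autostackable and almost convex, with regular geodesics and rational growth.*

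Theorem A(1) follows from a statement that covers both FFTP and automaticity. Fix a word metric $d$ on $G$.

An *automaton over $G$* is a finite directed multigraph with state set $Q$, edge set $E$, an initial state, and a label $\bar e\in G$ on each edge. A *run* is a directed path $u\in E^*$ from the initial state. Its *value* $\bar u$ is the product of its labels, and we require every element of $G$ to be a value. Its *position* is
$$[u]=(\bar u,\text{ terminal state of }u)\in G\times Q.$$
Let $h(x)\in\mathbb N\cup\{\infty\}$ be the least length of a run with position $x$. A run $u$ is *taut* if $|u|=h([u])$.

**Definition.** The automaton is an *FFTP automaton* if for every $R$ there is an integer $K(R)$ with the following property. If $u$ is taut, $h(g,q)<\infty$ and $d(\bar u,g)\le R$, then some taut run with position $(g,q)$ $K(R)$-fellow travels $u$ in $G$.

It is *geodesic over $A$* if its labels lie in $A$ and, for each $g$, exactly one of the numbers $h(g,q)$ is finite, and this number is $|g|_A$.

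An FFTP generating set is the one-state case. A related notion, FFTP relative to a family of paths, was used for counting problems by Antolín [An].

**Theorem B.** *A group with an FFTP automaton is autostackable over every sufficiently large finite generating set. If the automaton is geodesic over $A$, then (†) holds over $A$.*

**Theorem C.** *Every automatic group has, over some finite generating set, a prefix-closed automatic structure with unique representatives. The same holds with "asynchronously automatic" in place of "automatic". All these groups are autostackable.*

Theorem C answers the problem recorded in [BHH], with the generating set allowed to grow. I do not decide whether FFTP implies automaticity, or whether the extra hypothesis in Theorem A(2) can be removed.

## 2. Preliminaries

Generating sets are finite, symmetric, and do not contain $1$. For a path $\gamma$, let $\gamma(t)$ be its vertex at time $t$, or its last vertex if $t\ge|\gamma|$. Two paths *$K$-fellow travel* if $d(\gamma(t),\gamma'(t))\le K$ for all $t$. For a word or run $u$, let $\bar u(t)$ be the value of its prefix of length $\min(t,|u|)$. A *cross-section* is a language mapping bijectively onto $G$.

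An *autostackable structure* over $A$ consists of a spanning tree of $\mathrm{Cay}(G,A)$ and a map $\Phi$ from directed edges to paths. The labels of the reduced tree paths from $1$ are the *normal forms*. We require:

* $\Phi(e)$ has the same endpoints as $e$ and bounded length, and $\Phi$ fixes tree edges;
* there is no infinite sequence of non-tree edges with each $e_{i+1}$ on $\Phi(e_i)$;
* for each $a\in A$ and each word $z$, the normal forms of those $g$ for which $\Phi(g,ga)$ has label $z$ form a regular language.

Only finitely many $z$ occur, so the last condition is the synchronous regularity required in [BHH].

For an edge $e=(g,g')$ put $\alpha(e)=(|g|_A+|g'|_A)/2$. The structure is *geodesic* if the normal forms are geodesic and $\alpha(e')<\alpha(e)$ for every non-tree edge $e'$ on $\Phi(e)$.

A prefix-rewriting rule $(u,v)$ permits the moves $us\to vs$. A system of rules valid in $G$ is *convergent* if it terminates and its irreducible words form a cross-section. It is *end-normal* in the sense of [D] if, in particular, each nonempty right side ends in the same letter as its normal form.

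**Lemma 2.1.** *A graph has FFTP if and only if there is $\kappa$ such that:*

$(*)$ *for every geodesic $\gamma$ from $x$ to $y$ and every neighbor $y'$ of $y$, some geodesic from $x$ to $y'$ lies in the $\kappa$-neighborhood of $\gamma$.*

*In that case there is an integer $k\ge1$ such that, for every such $\gamma$ and every vertex $y'$, some geodesic from $x$ to $y'$ $k\,d(y,y')$-fellow travels $\gamma$.*

*Proof.* The path $\gamma$ followed by the edge to $y'$ has length at most $d(x,y')+2$. At most two applications of FFTP give $(*)$.

Conversely, let $\gamma'$ be given by $(*)$. If $d(\gamma'(t),\gamma(s))\le\kappa$ with $t\le|\gamma'|$ and $s\le|\gamma|$, then $|s-t|\le\kappa$. So $\gamma$ and $\gamma'$ $k$-fellow travel with $k=2\kappa+1$. Iteration gives the last assertion.

Now write a non-geodesic path as $\gamma e\rho$, where $\gamma$ is its longest geodesic prefix and $e$ is an edge. Replacing $\gamma e$ by $\gamma'$ shortens it by one or two, and the new path $(k+2)$-fellow travels the old one. ∎

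By reversing paths we can move both endpoints. If each moves by at most $R$, we obtain a geodesic at Hausdorff distance at most $2kR$ from $\gamma$.

**Lemma 2.2.** *Let $G$ act geometrically on an FFTP graph $X$ with $s$ vertex orbits.*

*(a) $G$ acts freely on the vertices of some FFTP graph, with $s$ orbits. If $s=1$, this is a Cayley graph of $G$.*

*(b) If $F$ is a finite normal subgroup, then $G/F$ acts geometrically on an FFTP graph.*

*Proof.* (a) Choose orbit representatives $x_i$. Map $G\times\{1,\dots,s\}$ to $X$ by $(g,i)\mapsto gx_i$, and join distinct pairs whose images are equal or adjacent. The fibers are finite cliques, and vertices in different fibers have the same distance as their images. Condition $(*)$ follows by projecting $\gamma$, applying $(*)$ in $X$, and lifting. (For $|\gamma|\le2$ it is automatic with $\kappa\ge 3$.)

(b) In $X/F$, the distance between two vertices is the least distance between their preimages. The $F$-orbits have diameter at most some $D$, since $F$ is normal and there are finitely many $G$-orbits.

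Lift a geodesic of $X/F$ to a geodesic from $x$ to $y$. Given a neighbor of $Fy$, choose its preimage $y'$ nearest to $x$. Then $d(y,y')\le D+1$. The geodesic from $x$ to $y'$ given by Lemma 2.1 projects to a geodesic, which proves $(*)$. ∎

## 3. Making a cross-section prefix-closed

Let $E$ be a finite alphabet with values in $G$. Let $\mathcal L\subseteq E^*$ be a regular cross-section containing the empty word, accepted by a deterministic automaton with $N$ states. Write $w_g$ for the representative of $g$.

For a prefix $v$ of a word of $\mathcal L$, let $z(v)$ be the shortlex least word with $vz(v)\in\mathcal L$. It has length less than $N$ and depends only on the state reached by $v$. It is empty if $v\in\mathcal L$.

Factor each nonempty $w\in\mathcal L$ into *blocks*:
$$w=y_1\cdots y_j,\qquad j=\max(1,\lfloor |w|/N\rfloor),\qquad |y_i|=N\ \text{ for } i<j.$$
Thus $|y_j|<2N$, and $|y_j|\ge N$ if $j>1$. For $0\le i\le j$ put $v_i=y_1\cdots y_i$, and let $g_i$ be the value of $v_iz(v_i)$. Then $g_0=1$ and $g_j=\bar w$. Define
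$$b_i=g_{i-1}^{-1}g_i=\overline{z(v_{i-1})}^{\,-1}\,\bar y_i\,\overline{z(v_i)},\qquad \theta(w)=b_1\cdots b_j,\qquad \mathrm{par}(\bar w)=g_{j-1}.$$
The words $v_iz(v_i)\in\mathcal L$ have strictly increasing lengths, so $b_i\neq1$. All the $b_i$ lie in one finite set $B\subseteq G\setminus\{1\}$, and we regard $\theta(w)$ as a word over $B$. Let $\theta$ fix the empty word.

**Lemma 3.1.**

1. *$\theta(\mathcal L)$ is a prefix-closed cross-section. In the corresponding tree, the parent of $g\ne1$ is $\mathrm{par}(g)$, and $|w_{\mathrm{par}(g)}|<|w_g|$.*
2. *$\theta(\mathcal L')$ is regular for every regular $\mathcal L'\subseteq\mathcal L$.*
3. *The distance from $\overline{\theta(w)}(i)$ to $\bar w(Ni)$ is bounded independently of $w$ and $i$.*

*Proof.* (1) The map $\theta$ preserves values. For $1\le i<j$, the blocks of $v_iz(v_i)\in\mathcal L$ are $y_1,\dots,y_{i-1},y_iz(v_i)$. Hence $\theta(v_iz(v_i))=b_1\cdots b_i$. The length inequality was noted above.

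(2) The letter $b_i$ is determined by the block $y_i$ and the state reached before it. So $\theta$ is computed by a finite transducer that reads one block at a time and guesses which block is last. Such maps preserve regularity.

(3) For $i<j$ the two points differ by the value of $z(v_i)$. For $i\ge j$ they differ by the value of a suffix of $w$ of length less than $N$. ∎

**Proof of Theorem C.** A regular language onto $G$ is an automatic structure exactly when words with values at distance at most $1$ uniformly fellow travel. Every automatic group has such a language that is a cross-section [E+, Theorems 2.3.5 and 2.5.1]. By changing one word, we may assume it contains the empty word. By Lemma 3.1, $\theta(\mathcal L)$ is a regular prefix-closed cross-section, and by part (3) it inherits the fellow traveler property.

For the asynchronous case we use [E+, §§7.2–7.3]. Every asynchronously automatic group has a regular cross-section with the following two properties, and any regular cross-section with them is an asynchronously automatic structure:

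* words with adjacent values label paths at uniformly bounded Hausdorff distance;
* for each $r$, subwords with value in the ball of radius $r$ have bounded length (there is a *departure function*).

The first property passes to $\theta(\mathcal L)$ by Lemma 3.1(3). The second holds for every regular cross-section, because by uniqueness a subword is determined by its value and the automaton states at its two ends.

Autostackability now follows from the theorem of [BHH] quoted in the introduction. ∎

## 4. Proof of Theorem B

We use local tables of distance differences as in [NS], a right-to-left choice of normal forms as in [D], and the passage from almost convexity to a flow as in [BH]. The new difficulty is that the natural tree lives in $G\times Q$ and may overlap itself when projected to $G$. Lemma 3.1 removes the overlaps.

Fix an FFTP automaton. Let $A_0$ be the generating set defining $d$. The FFTP condition does not depend on this choice, so in the geodesic case we take $A_0=A$. Write $|f|=d(1,f)$, and put
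$$\ell(g)=\min_q h(g,q).$$

### Local functions

Prefixes of a taut run are taut and have distinct positions. So two taut runs that $K$-fellow travel have lengths differing by at most $|Q|$ times the size of a $K$-ball. This has two consequences.

* For fixed $f$ and $q$, the quantity $h(\bar uf,q)-|u|$ takes finitely many values on taut runs $u$, possibly including $\infty$.
* There is an integer $C$ with $|\ell(g)-\ell(g')|\le C\,d(g,g')$.

Define
$$V_R(g)=\Big(\ell(g)\bmod R!,\ \ \big(h(gf,q)-\ell(g)\big)_{|f|\le R,\ q\in Q}\Big).$$
For each $R$, this takes finitely many values. Call a function on $G$ *local* if, for some $R$, it is determined by $V_R$ outside a finite set.

Local functions have finite image, and any function of finitely many local functions is local. Moreover, $V_{R+|f|}(g)$ determines $V_R(gf)$. So if $\psi$ and $\varphi:G\to G$ are local, then so is $g\mapsto\psi(g\varphi(g))$.

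**Lemma 4.1.** *If $\psi$ is local, then for each $c$ the taut runs $u$ with $\psi(\bar u)=c$ form a regular language.*

*Proof.* For $f\in G$, $q\in Q$ and $j\in\mathbb Z$, let $W(f,q,j)$ be the set of runs $u$ that are $K(|f|)$-fellow traveled by a run $v$ with $[v]=(\bar uf,q)$ and $|v|\le|u|+j$. A finite automaton recognizes the padded pairs $(u,v)$ by storing their states, their word difference, and the amount of padding up to $|j|+1$. By projection, $W(f,q,j)$ is regular. For taut $u$, the FFTP condition gives
$$u\in W(f,q,j)\iff h(\bar uf,q)\le|u|+j.\tag{1}$$

A run fails to be taut exactly when it has a prefix $ue$, with $e$ an edge ending at some state $q$, such that $u\in W(\bar e,q,0)$. Indeed, such a prefix is not taut. Conversely, the shortest non-taut prefix has this form by (1). So the taut runs form a regular language.

By (1), each of the finitely many values of $h(\bar uf,q)-|u|$ is taken on a regular set of taut runs. These values for $|f|\le R$, together with $|u|\bmod R!$, determine $V_R(\bar u)$. A finite exceptional subset of $G$ affects only finitely many taut runs. ∎

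### The tree

Order $E$ and $Q$. If $0<h(x)<\infty$, let $e(x)$ be the least edge that ends a taut run with position $x$. Otherwise give $e(x)$ a dummy value. When $h(g,q)$ is finite, an edge $e$ from $q'$ to $q$ ends a taut run with position $(g,q)$ exactly when $h(g\bar e^{-1},q')=h(g,q)-1$. So $g\mapsto e(g,q)$ is local.

Call a taut run *canonical* if each nonempty prefix $v$ ends with $e([v])$. By induction on $h$, each position with finite $h$ has exactly one canonical run.

Let $q(g)$ be the least state with $h(g,q(g))=\ell(g)$. This is a local function. Let $w_g$ be the canonical run with position $(g,q(g))$. By Lemma 4.1, $\mathcal L=\{w_g:g\in G\}$ is a regular cross-section. It contains the empty word, and $|w_g|=\ell(g)$.

In the general case, apply Section 3 to $\mathcal L$. Let $A$ be any generating set containing $A_0$, $B$ and the nontrivial edge labels.

In the geodesic case, $\mathcal L$ is the set of all canonical runs, so it is already prefix-closed. Here we keep the given $A$, let $\theta$ replace each edge by its label, and put $\mathrm{par}(g)=g\,\overline{e(g,q(g))}^{\,-1}$.

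In both cases $\mathcal N=\theta(\mathcal L)$ defines a spanning tree of $\mathrm{Cay}(G,A)$, and $\ell(\mathrm{par}(g))<\ell(g)$ for $g\ne1$. Put $\mathrm{par}(1)=1$. Since $\theta$ preserves regularity, Lemma 4.1 gives:

**(R)** *The normal forms of any level set of a local function form a regular language.*

**Lemma 4.2.** *The function $g\mapsto g^{-1}\mathrm{par}(g)$ is local.*

*Proof.* This is immediate in the geodesic case. In the general case we may ignore the finitely many $g$ with $\ell(g)<N$.

Write $w_g=vy$, where $y$ is the last block. Its length is $N+(\ell(g)\bmod N)$, and its edges are found by following $e(\cdot)$ backwards from $(g,q(g))$. So $y$ is a local function of $g$.

A word $z$ of length less than $N$ satisfies $vz\in\mathcal L$ exactly when:

* it is a path starting at the initial state of $y$;
* each of its edges equals $e(x)$, where $x$ is the position at which that edge arrives;
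* its final position has the form $(g',q(g'))$.

These conditions are local in $g$. Hence $z(v)$ is local, and so is $g^{-1}\mathrm{par}(g)=\bar y^{-1}\overline{z(v)}$. ∎

### The flow

**Lemma 4.3.** *For each $R$ there is $D$ such that any $g,g'$ with $d(g,g')\le R$ are joined in $\mathrm{Cay}(G,A)$ by a path of length at most $D$ on which $\ell\le m:=\max(\ell(g),\ell(g'))$.*

*Proof.* Let $K=K(R)$ and $u=w_g$. Choose a taut run $v$ with position $(g',q(g'))$ that $K$-fellow travels $u$. Put $t=\max(0,m-CK)$.

Go back along $u$ from $g$ to $\bar u(t)$, cross to $\bar v(t)$ by an $A_0$-geodesic, and follow $v$ to $g'$, omitting trivial labels. This path has length at most $2CK+K$. Along $u$ and $v$ we have $\ell\le m$. The crossing is trivial if $t=0$. Otherwise $\ell\le t+CK=m$ along it. ∎

Let $\Phi$ fix the tree edges. For a non-tree edge $e=(g,g')$, put $m(e)=\max(\ell(g),\ell(g'))\ge1$. The points $\mathrm{par}(g)$ and $\mathrm{par}(g')$ are a bounded distance apart and lie in $\{\ell<m(e)\}$. Let $\omega$ be the path between them in this set with shortlex least label. By Lemma 4.3, it exists and has bounded length.

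Define $\Phi(e)$ to follow the tree from $g$ to $\mathrm{par}(g)$, then $\omega$, then the tree from $\mathrm{par}(g')$ to $g'$.

Every non-tree edge $e'$ of $\Phi(e)$ lies on $\omega$, so $m(e')<m(e)$. This proves termination. For fixed $a$, the label of $\Phi(g,ga)$ is a local function of $g$, by Lemma 4.2 and the bound on $|\omega|$. Regularity follows from (R). Thus $G$ is autostackable over $A$.

In the geodesic case $\ell=|\cdot|_A$, the normal forms are geodesic, and
$$\alpha(e')\le m(e)-1<m(e)-\tfrac12\le\alpha(e).$$
So the structure is geodesic.

### The rewriting system

Remain in the geodesic case. Take all rules $(ua,v)$ such that:

* $u\in\mathcal N$, $a\in A$ and $ua\notin\mathcal N$;
* $\bar v=\bar ua$, and $v$ $(K(2)+1)$-fellow travels $u$;
* $v$ labels a taut run that is empty or ends with $e(x)$, where $x$ is its position.

This set is synchronously regular, by Lemma 4.1 and the use of word differences. It is length non-increasing and end-normal.

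Every such $ua$ is the left side of a rule. If $\bar ua=1$, take $v$ empty. Otherwise, take a taut run with value $\mathrm{par}(\bar ua)$ that $K(2)$-fellow travels $u$, and append the required last edge. So the irreducible words are exactly those of $\mathcal N$.

Call an index $i$ of a word $w$ *bad* if the $i$-th edge of its path from $1$ does not go from a parent to a child. A length-preserving move $uas\to vs$ removes the bad index $|ua|$ and does not affect later indices. So every move decreases $\big(|w|,\sum_{i\text{ bad}}2^i\big)$ lexicographically. The system is therefore convergent, and Theorem B is proved. ∎

### Examples, and proof of Theorem A(1)

Suppose $G$ acts geometrically on an FFTP graph $X$. By Lemma 2.2(a), we may assume the action is free on vertices. Choose orbit representatives $x_q$, for $q\in Q$. For each neighbor $fx_{q'}$ of $x_q$, put an edge labeled $f$ from $q$ to $q'$. Choose any initial state $q_0$.

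Under the bijection $(g,q)\mapsto gx_q$, runs are the paths in $X$ from $x_{q_0}$, and taut runs are the geodesics. The map $gx_q\mapsto g$ is a quasi-isometry, so Lemma 2.1 shows that this is an FFTP automaton. Theorem B now gives Theorem A(1).

If there is only one orbit, $X$ is a Cayley graph and the automaton is geodesic. This proves the vertex-transitive case of Theorem A(2) and recovers DeClerk's theorem.

Automatic groups also have FFTP automata. Take a deterministic acceptor of an automatic cross-section, and delete the states that lie on no accepting path. Two runs with the same position have a common completion to accepted words of equal value, so they coincide. Hence all runs are taut. Every run has a completion of bounded length, so the fellow traveler property gives the FFTP condition.

## 5. Merging vertex orbits

It remains to prove Theorem A(2) for acylindrically hyperbolic $G$. We will identify two vertex orbits along long segments, chosen so that FFTP survives.

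We use the following facts about a finitely generated acylindrically hyperbolic group $G$.

* $G$ has a finite normal subgroup $F$ and a hyperbolically embedded subgroup $F_2\times F$, where $F_2$ is free of rank two ([O, Theorem 1.2], [DGO, Theorem 2.24]).
* A hyperbolically embedded subgroup has finite intersection with its conjugate by any element outside it [DGO, Proposition 4.33].
* A finitely generated hyperbolically embedded subgroup is *Morse*: quasi-geodesics with endpoints in it stay within a distance of it that depends only on their constants [S, Theorem 2].

By Lemma 2.2(b), $G/F$ acts geometrically on an FFTP graph. If $G/F$ has an FFTP Cayley graph, then $G$ acts geometrically and vertex-transitively on it, and we are done. So we may replace $G$ by $G/F$.

Then $G$ contains a free Morse subgroup $H=\langle a,b\rangle$ of rank two with $H\cap gHg^{-1}=1$ for all $g\notin H$. By Lemma 2.2(a) and induction, it suffices to prove the following.

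**Proposition 5.1.** *If such a group $G$ acts freely on the vertices of an FFTP graph $X$ with $s$ orbits, where $2\le s<\infty$, then it acts freely on the vertices of an FFTP graph with $s-1$ orbits.*

From now on $d$ is the metric of $X$, and $k$ is its constant from Lemma 2.1.

A *$\Lambda$-quasi-geodesic* is a path each of whose subpaths has length at most $\Lambda$ times the distance between its endpoints. If every edge is given cost $1$ or $\Lambda$, then a cheapest path between two vertices is a $\Lambda$-quasi-geodesic.

### Choosing the segment

Part (P1) of the next lemma upgrades the Morse property to contraction. It is analogous to a theorem of Sisto and Zalloum for injective spaces [SZ].

**Lemma 5.2.** *There is a geodesic $J$ of length $L\ge200$, with endpoints in different orbits, such that the following hold with $\delta=\lfloor L/200\rfloor$. Let $p,q$ be any nearest points of $J$ to vertices $x,y$ respectively.*

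**(P1)** *If $d(p,q)\ge2\delta$, every geodesic from $x$ to $y$ passes within $2\delta$ of $p$ and of $q$.*

**(P2)** *If $x,y\in gJ$ with $g\ne1$, then $d(p,q)\le13\delta$.*

*Proof.* Choose vertices $o,o'$ in different orbits. Put $w_n=aba^2b\cdots a^nb$, and let $J$ be a geodesic from $o$ to $w_no'$. We show that $J$ works for large $n$.

A Morse subgroup is undistorted, so $L$ grows quadratically in $n$. For $h,h'\in H$, a quasi-geodesic with endpoints near $ho$ and $h'o$ stays near $Ho$, so it is shadowed by a quasi-geodesic in the Cayley tree of $H$. It is therefore at bounded Hausdorff distance from $[h,h']o$, where $[h,h']$ is the tree geodesic.

In particular, $J$ is at Hausdorff distance at most $D_0$ from $Wo$, where $W=[1,w_n]$ and $D_0$ is independent of $n$. Applying the same fact to paths with endpoints on $J$ gives a function $\mu$, independent of $n$, such that:

**(M)** *A $\Lambda$-quasi-geodesic with endpoints on $J$ is at Hausdorff distance at most $\mu(\Lambda)$ from the subsegment of $J$ with the same endpoints.*

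*Step 1: for each $r$ there is $C_r$, independent of $n$ and of $g\neq 1$, such that at most $C_rn$ vertices of $gJ$ lie within $r$ of $J$.*

Each such vertex is within $D_0$ of a point $gh'o$, where
$$gh'=hf,\qquad h,h'\in W,\qquad d(o,fo)\le r+2D_0.$$
There are finitely many such $f\in G$, and $X$ has bounded degree. So it suffices to bound, for each $f$, the number of solutions $(h,h')$ by $O(n)$.

If $g\notin H$, two solutions give $h_1h_2^{-1}\in H\cap gHg^{-1}=1$. So there is at most one.

If $g\in H$, then $f\in H$, and $gh'$ is a vertex of $gW$ within tree distance $|f|_H$ of $W$. There are at most $|gW\cap W|+2|f|_H+1$ such vertices. Since $w_n$ is a positive word and $g\ne1$, the label of the overlap $gW\cap W$ occurs at two different places in $w_n$. Each word $ba^ib$ occurs at most once in $w_n$. So this label contains at most one $b$, and has length at most $2n+1$. This completes Step 1.

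*Step 2: (P1).* Let $m$ be the point of $J$ between $p$ and $q$ with $d(p,m)=\delta$. Then $d(q,m)\ge\delta$. By symmetry, it suffices to show that every geodesic from $x$ to $y$ passes within $\delta$ of $m$. Suppose that $\gamma_0$ does not.

Let $y=y_0,y_1,\dots,q$ be a geodesic. The point $q$ is a nearest point of $J$ to each $y_i$. By Lemma 2.1 there are geodesics $\gamma_i$ from $x$ to $y_i$ such that consecutive ones $k$-fellow travel.

Take the least $i$ with $d(m,\gamma_i)\le L$. It exists because the last geodesic ends at $q$. Either $i=0$ or $d(m,\gamma_i)>L-k$. In both cases $d(m,\gamma_i)>\delta$ for large $n$. Choose $z\in\gamma_i$ with $d(z,m)\le L$.

We construct a path from $z$ to $p$ of length at most $(8k+6)L$ that stays at least $\delta/2$ from $m$. Let $\beta$ be the part of $\gamma_i$ from $x$ to $z$. Since $d(z,p)\le2L$, some geodesic $\eta$ from $x$ to $p$ $2kL$-fellow travels $\beta$. Each $v\in\eta$ has $p$ as a nearest point of $J$, so
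$$\delta\le d(p,m)\le d(p,v)+d(v,m)\le2d(v,m).$$

If $|\beta|\le(2k+2)L$, go back along $\beta$ and then along $\eta$. Otherwise, go back along $\beta$ for distance $(2k+2)L$, reaching a point at least $(2k+1)L$ from $m$. Cross to $\eta$ by a path of length at most $2kL$, which stays at least $L$ from $m$. Then follow $\eta$ to $p$, a distance of at most $(4k+4)L$. In either case the path is as required.

The same construction with $(y_i,q)$ in place of $(x,p)$ joins $z$ to $q$. We obtain a path $\omega$ from $p$ to $q$ of length at most $(16k+12)L$ that stays at least $\delta/2$ from $m$.

Give the edges of $\omega$ cost $1$ and all other edges cost $\Lambda=1600(16k+12)$. A cheapest path from $p$ to $q$ uses at most $L/1600\le\delta/4$ edges outside $\omega$. So it stays at least $\delta/4$ from $m$. This contradicts (M) once $\delta>4\mu(\Lambda)$.

*Step 3: (P2).* We may assume $D=d(p,q)\ge2\delta$. By (P1), $gJ$ contains points $x',y'$ within $2\delta$ of $p,q$ respectively.

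Give the edges of $gJ$ cost $1$ and all other edges cost $2$. Going from $p$ to $x'$, along $gJ$ to $y'$, and on to $q$ costs at most $D+12\delta$. A cheapest path has length at least $D$. So it uses at most $12\delta$ edges outside $gJ$, and at least $D-12\delta$ edges of $gJ$.

By (M), this path lies within $\mu(2)$ of $J$. Step 1 gives $D-12\delta\le C_{\mu(2)}n$, which is at most $\delta$ for large $n$. ∎

Fix $J$, and let $\mathcal J$ be the set of its translates. For $I\in\mathcal J$ and each vertex $x$, choose a nearest point $\pi_I(x)\in I$. Put $d_I(x,y)=d(\pi_I(x),\pi_I(y))$. Properties (P1) and (P2) hold for every translate, and (P1) implies:

**(P3)** *Any nearest points of $I$ to $x$ and $y$ are at distance at most $d(x,y)+4\delta$.*

We also need a version of Behrstock's inequality (compare [BBF]).

**(P4)** *If $I\ne I'$, $y\in I$, $y'\in I'$ and $d_I(x,y')\ge15\delta$, then $d_{I'}(x,y)\le19\delta$.*

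To prove this, put $x'=\pi_{I'}(x)$. By (P2), $d_I(x,x')\ge2\delta$. By (P1), a geodesic from $x$ to $x'$ contains a point $z$ within $2\delta$ of some $y_0\in I$. Since $x'$ is a nearest point of $I'$ to $z$, (P3) gives $d(x',\pi_{I'}(y_0))\le6\delta$. Finally, $d_{I'}(y_0,y)\le13\delta$ by (P2).

### The quotient graph

Let $Y$ be obtained from $X$ by identifying the two endpoints of each $I\in\mathcal J$ and merging multiple edges. The action on $X$ is free and the endpoints of $J$ lie in different orbits, so each vertex is an endpoint of at most one $I$. Hence $Y$ is locally finite, and $G$ acts freely on its vertices with $s-1$ orbits. Writing $\hat x$ for the image of $x$, we have
$$d_Y(\hat x,\hat y)\le d(x,y)\le(L+1)\,d_Y(\hat x,\hat y)+L.\tag{2}$$

A geodesic of $Y$ from $\hat x$ to $\hat y$ lifts to a sequence of paths $\sigma_0,\dots,\sigma_r$ in $X$ with the same total length. Here $\sigma_i$ runs from $t_i$ to $s_{i+1}$, with $t_0=x$ and $s_{r+1}=y$. For $1\le i\le r$, the points $s_i$ and $t_i$ are the two endpoints of some $I_i\in\mathcal J$.

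Call this a *route* from $x$ to $y$, and say that it *jumps* across the $I_i$. We jump at most once at each vertex of the geodesic, so the $I_i$ are distinct. Each $\sigma_i$ is a geodesic of $X$.

**Lemma 5.3.** *For every route from $x$ to $y$:*

*(a) $d_{I_i}(x,y)\ge58\delta$ for $1\le i\le r$;*

*(b) if $I\in\mathcal J$ and $d_I(x,y)\ge43\delta$, then some $\sigma_i$ passes within $2\delta$ of $I$.*

*Proof.* (a) The geodesic $\sigma_{i-1}$ contains a point $p'$ within $2\delta$ of $\pi_{I_i}(t_{i-1})$. Indeed, either its endpoint $s_i$ is such a point or (P1) applies. Similarly, $\sigma_i$ contains a point $q'$ within $2\delta$ of $\pi_{I_i}(s_{i+1})$.

The route cannot be shortened by going directly from $p'$ to $q'$, so
$$d(p',s_i)+d(t_i,q')\le d(p',q').$$
Hence $L=d(s_i,t_i)\le2d(p',q')$, and
$$d_{I_i}(t_{i-1},s_{i+1})\ge L/2-4\delta\ge96\delta.\tag{3}$$

We claim that $d_{I_i}(x,t_{i-1})\le19\delta$. This is trivial for $i=1$. If it holds for some $i<r$, then (3) gives $d_{I_i}(x,s_{i+1})\ge77\delta$. Since $s_{i+1}\in I_{i+1}$ and $t_i\in I_i$, (P4) gives the claim for $i+1$.

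Reversing the route gives $d_{I_i}(y,s_{i+1})\le19\delta$. Together with (3), these two bounds prove (a).

(b) Suppose not. Then $I$ is none of the $I_i$. By (P1) and (P2), consecutive terms of the sequence $t_0,s_1,t_1,\dots,s_{r+1}$ have $d_I$-distance at most $13\delta$.

Let $z$ be the first term with $d_I(x,z)\ge15\delta$. Then $d_I(x,z)<28\delta$, so $d_I(y,z)>15\delta$. Thus $z$ is neither the first nor the last term, and it lies in some $I_i$. For any $w\in I$, (P4) gives $d_{I_i}(x,w)\le19\delta$ and $d_{I_i}(y,w)\le19\delta$. This contradicts (a). ∎

**Proof of Proposition 5.1.** We verify $(*)$ for $Y$. Let $\gamma$ and $\gamma'$ be any geodesics from $\hat x$ to adjacent vertices $\hat y$ and $\hat y'$. Choose the preimages $y,y'$ adjacent in $X$, and lift both geodesics to routes from $x$.

Put $\tau=\min(|\gamma|,|\gamma'|)$. Call an integer $t\in[0,\tau]$ *marked* if $t\in\{0,\tau\}$ or one of the two routes jumps at time $t$. We claim that
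$$d_Y(\gamma(t),\gamma'(t))\le4L\quad\text{for every marked } t.\tag{4}$$

At times $0$ and $\tau$ the distance is at most $2$. Suppose that one route, say that of $\gamma$, jumps across $I$ at time $t$. By Lemma 5.3(a) and (P3),
$$d_I(x,y')\ge58\delta-(4\delta+1)\ge43\delta.$$
By Lemma 5.3(b), the other route passes within $2\delta$ of $I$, and so within $2L$ of the endpoints of $I$. Thus $d_Y(\gamma(t),\gamma'(t'))\le2L$ for some $t'\le|\gamma'|$. Both paths are geodesics from $\hat x$, so $|t-t'|\le2L$. This proves (4).

Between consecutive marked times neither route jumps, so both pieces are geodesics of $X$. By (2) and (4), their corresponding endpoints are within $R=4L(L+1)+L$ of each other in $X$. Using Lemma 2.1 in $X$, replace each piece of the second route by a geodesic with the same endpoints that lies within $2kR$ of the corresponding piece of the first route.

These replacements preserve length, so the result projects to a geodesic of $Y$ from $\hat x$ to $\hat y'$. At most one edge of $\gamma'$ comes after time $\tau$. So the new geodesic lies in the $(2kR+1)$-neighborhood of $\gamma$. By Lemma 2.1, $Y$ has FFTP. ∎

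This completes the proof of Theorem A.
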